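# Blow-up of arbitrary positive solutions of the nearly critical Lane–Emden system on general domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirichlet problem for the Lane–Emden system on a bounded $C^2$ domain in $\mathbb R^n$, $n\ge3$, with exponents on or slightly below any point of the critical hyperbola. We prove that all positive solutions are uniformly bounded near the boundary and have uniformly bounded energy. A noncompact sequence splits into finitely many interior bubbles of comparable heights, whose rates and locations satisfy explicit balance laws. On a convex domain there is exactly one bubble. This answers questions of Kim and Moon.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a bounded $C^2$ domain, and let $d(x)=\operatorname{dist}(x,\partial\Omega)$. We consider solutions $u,v\in C^2(\Omega)\cap C(\overline\Omega)$ of
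$$-\Delta u=v^p,\quad -\Delta v=u^q,\quad u,v>0\ \text{ in }\Omega,\qquad u=v=0\ \text{ on }\partial\Omega. \tag{1.1}$$
By elliptic regularity they belong to $C^1(\overline\Omega)$. For $pq>1$ put
$$\varepsilon=\frac n{p+1}+\frac n{q+1}-(n-2),\qquad \alpha=\frac{2(p+1)}{pq-1},\qquad \beta=\frac{2(q+1)}{pq-1}.$$
From now on $(p,q)$ is a fixed point of the critical hyperbola $\varepsilon=0$. By symmetry we take $p\le q$, so $\frac2{n-2}<p\le\frac{n+2}{n-2}$.

An *admissible sequence* is a sequence of solutions $(u_k,v_k)$ of (1.1) with exponents $(p_k,q_k)\to(p,q)$ and $\varepsilon_k\ge0$. Here $\varepsilon_k,\alpha_k,\beta_k$ are computed from $(p_k,q_k)$.

### Previous results

- Guerra [G] described the blow-up of least energy solutions for convex $\Omega$ and $p\ge1$.
- Choi [C] excluded boundary blow-up on nonconvex domains for families of asymptotically minimal energy. He treated $p\ge\frac n{n-2}$, and also $1\le p<\frac n{n-2}$ under an additional hypothesis.
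- Choi and Kim [CK] extended this to all $p>\frac2{n-2}$, still for minimal energy. Part of their proof is computer-assisted.
- Kim and Moon [KM] described families of *bounded energy* when $\Omega$ is *convex*, $n\ge4$ and $\max\{1,\frac3{n-2}\}<p<\frac{n+2}{n-2}$. They showed that only one bubble occurs if in addition $p\ge\frac n{n-2}$. They asked whether convexity can be removed, and whether the restrictions on $n$ and $p$ can be lifted.

For the scalar equation, boundary blow-up is excluded by the Kelvin transform and moving planes. That argument fails for the system when an exponent exceeds $\frac{n+2}{n-2}$.

### New results

**Theorem 1.** There are $\delta,C>0$, depending only on $\Omega$ and $(p,q)$, with the following property. If $|p'-p|+|q'-q|<\delta$ and $\varepsilon(p',q')\ge0$, then every solution of (1.1) with exponents $(p',q')$ satisfies
$$u+v\le C\,d\quad\text{on }\{d<\delta\},\qquad \int_\Omega u^{q'+1}=\int_\Omega v^{p'+1}\le C .$$

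To describe the blow-up, let $\omega=|S^{n-1}|$ and $K(x)=\frac{|x|^{2-n}}{(n-2)\omega}$. Let $G(x,y)=K(x-y)-H(x,y)$ be the Green function of $\Omega$, extended by zero outside $\Omega$. Let $(U,V)$ be the radial ground state of the critical system on $\mathbb R^n$ with $U(0)=1$. Put $A=\int U^q$ and $E=\int V^{p+1}$. We distinguish

$$\textbf{Case I: } p<\tfrac n{n-2},\qquad\qquad \textbf{Case II: } p\ge\tfrac n{n-2}.$$

In Case I set
$$\Psi=K*K^p=\frac{|x|^2K^p}{((n-2)p-2)\,(n-(n-2)p)} .$$
We write $\overline f(r)$ for the mean of $f$ over the sphere of radius $r$ about the point under discussion.

**Theorem 2.** Every admissible sequence has a subsequence that either converges in $C^1(\overline\Omega)$ to a solution of the critical problem (1.1), or behaves as follows. There are $m\ge1$ distinct points $\xi_1,\dots,\xi_m\in\Omega$ and points $x_{i,k}\to\xi_i$ such that $\mu_{i,k}:=u_k(x_{i,k})^{-1/\alpha_k}\to0$, and (a)–(c) hold with $\mu_k=\mu_{1,k}$.

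**(a)** We have $\mu_{i,k}/\mu_k\to\lambda_i\in(0,\infty)$, $\int_\Omega v_k^{p_k+1}\to mE$, and
$$\big(\mu_{i,k}^{\alpha_k}u_k,\ \mu_{i,k}^{\beta_k}v_k\big)(x_{i,k}+\mu_{i,k}\,\cdot)\to(U,V)\quad\text{in }C^2_{\rm loc}(\mathbb R^n).$$

**(b)** Put $t_k=\mu_k^{\alpha_k}$, $a_i=A\lambda_i^\alpha$ and $\hat v=\sum_ia_iG(\cdot,\xi_i)$. Put
$$\begin{aligned}
&s_k=t_k^{p_k},&& b_i=0,&&\hat u=\int_\Omega G(\cdot,y)\hat v(y)^p\,dy&&\text{in Case I},\\
&s_k=\mu_k^{\beta_k}\int_{B_{1/\mu_k}}V^{p_k},&& b_i=\lambda_i^\beta,&&\hat u=\sum_ib_iG(\cdot,\xi_i)&&\text{in Case II}.
\end{aligned}$$
Then $(u_k/s_k,v_k/t_k)\to(\hat u,\hat v)$ in $C^1_{\rm loc}(\overline\Omega\setminus\{\xi_1,\dots,\xi_m\})$.

**(c)** Let $h_i=\hat v-a_iK(\cdot-\xi_i)$. Let $g_i=\hat u-a_i^p\Psi(\cdot-\xi_i)$ in Case I, and $g_i=\hat u-b_iK(\cdot-\xi_i)$ in Case II. Then for every $i$,
$$\lim_{k\to\infty}\frac{E\varepsilon_k}{s_kt_k}=-\alpha a_ig_i(\xi_i)-\beta b_ih_i(\xi_i),\qquad a_i\lim_{r\to0}\overline{\nabla g_i}(r)+b_i\nabla h_i(\xi_i)=0 .$$

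Finally, define
$$\tau(\xi)=\int_{\mathbb R^n}\big(K(y-\xi)^{p+1}-G(\xi,y)^{p+1}\big)dy\ \text{ in Case I},\qquad \tau(\xi)=H(\xi,\xi)\ \text{ in Case II}.$$

**Theorem 3.** Let $\Omega$ be convex. Then $\tau$ is convex. In Theorem 2 the blow-up alternative always holds, with $m=1$, and $\xi_1$ minimizes $\tau$. The limit in (c) equals $\alpha A^{p+1}\min\tau$ in Case I and $(n-2)A\min\tau$ in Case II.

Theorems 1 and 2 remove the minimal energy hypothesis of [C, CK]. They also remove the convexity assumption, the energy bound, and the restrictions on $n$ and $p$ in [KM]. Theorem 3 extends the one-bubble theorem of [KM] to the whole hyperbola and to all positive solutions. Several bubbles do occur on some nonconvex domains [KP].

### Method and credit

The interior analysis follows the scheme of Schoen and Li [L], which was adapted to the system in [KM]. The use of a translational Pohozaev identity against boundary concentration comes from [C, CK]. The strategy for Theorem 3 is modelled on [GT].

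There are two main new steps. A Rellich identity, with a vector field made constant near every bubble, bounds $\int_{\partial\Omega}\partial_\nu u\,\partial_\nu v$ regardless of the number of bubbles. A reflection inequality then shows that the bubble nearest to the boundary cannot be in equilibrium, even if infinitely many bubbles survive in the limit.

We use the recent classification of entire solutions by Guo, Hu, Peng and Yuan [GHPY], which is a preprint. It is applied only to blow-up limits. For sequences of bounded energy these limits have finite energy, and the older classification [Ha, HV] suffices. So the answers to the questions in [KM] do not depend on [GHPY].

## 2. Preliminaries

### Quoted results

**(Q1)** [GHPY, Theorem 1.1] Every positive $C^2$ solution of the critical system on $\mathbb R^n$ equals $(\mu^{-\alpha}U,\mu^{-\beta}V)((\cdot-\xi)/\mu)$ for some $\mu>0$ and $\xi\in\mathbb R^n$. By the radial equation, the origin is the only critical point of $U$, and it is nondegenerate.

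**(Q2)** [HV] The function $r^{n-2}V(r)$ has a finite positive limit at infinity. Consequently $A<\infty$, $V=K*U^q$, and $-rV'/V\to n-2$.

**(Q3)** [GW, Z] We have
$$G(x,y)\asymp|x-y|^{2-n}\min\{1,\ d(x)d(y)|x-y|^{-2}\}.$$
The constants are unchanged when $\Omega$ is dilated. In particular $G(x,y)\le Cd(y)|x-y|^{1-n}$.

**(Q4)** We use standard potential theory. A positive superharmonic function extends superharmonically across isolated points. If $w>0$ is superharmonic on $\mathbb R^n$, then $w=K*(-\Delta w)+c$ with $c\ge0$. In particular $-\Delta w$ cannot be bounded below by a positive constant. If $w>0$ is superharmonic on $\mathbb R^n_+$ and vanishes continuously on the boundary, then $w$ is the Green potential of $-\Delta w$ plus $cx_n$, with $c\ge0$.

### Conventions

Constants are independent of $k$, and assertions are meant for large $k$. We pass to subsequences freely. The notation $f\sim g$ means $f/g\to1$.

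The exponents satisfy $\alpha=\frac n{q+1}$, $\beta=\frac n{p+1}$, $\alpha+\beta=n-2$, and
$$n\le\alpha_k(q_k+1)=\beta_k(p_k+1)=\alpha_k+\beta_k+2\le n+C\varepsilon_k. \tag{2.1}$$
Also $(n-2)p-2=(p+1)\alpha$ and $(p+1)\alpha q=(p+1)(\beta+2)>n$. Since $(n-2)q\ge n+2$, it follows that
$$\gamma_0q>n,\qquad\text{where }\gamma_0:=\min\{n-2,\ (n-2)p-2\}. \tag{2.2}$$

*Rescaling by $r$ at $x$* replaces $(u,v)$ by $(r^{\alpha_k}u,r^{\beta_k}v)(x+r\,\cdot)$. It preserves the system and multiplies
$$M:=u^{1/\alpha_k}+v^{1/\beta_k}$$
by $r$.

### A Harnack inequality for each component

The next two lemmas use only $pq>1$, so they cover $p<1$.

**Lemma 1.** Let $u,v$ be continuous on $B_{2R}$, with $0\le u,v\le L$, and with $-\Delta u\le v^{p_k}$ and $-\Delta v\le u^{q_k}$ in distributions. Suppose that
$$\int_{B_{2R}}u\le a,\quad \int_{B_{2R}}v\le b,\quad b^{p_k}\le La,\quad a^{q_k}\le Lb.$$
Then $u\le Ca$ and $v\le Cb$ on $B_R$, where $C=C(n,p,R,L)$.

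*Proof.* Let $S(t)=\sup_{B_t}u$. The mean value inequality gives
$$u(x)\le C\rho^{-n}a+C\rho^2\sup_{B_\rho(x)}v^{p_k},$$
and likewise for $v$. Substitute the second inequality into the first and use $S^{p_kq_k}\le CS$. For a fixed $N$ we obtain
$$S(t)\le C\rho^{-N}a+C\rho^2S(t+2\rho)\qquad(\rho\le1,\ t+2\rho<2R).$$
Iterate from $t=R$ with $\rho_j=2^{-j}\rho_0$, where $4\rho_0<\min\{R,1\}$ and $C\rho_0^2\le2^{-N-1}$. The resulting series converges, and $S(R)\le Ca$. The bound for $v$ is symmetric. ∎

**Lemma 2.** Suppose a positive solution of the system in $B_r(x)$ satisfies $M\le L/r$. Then on $B_{r/8}(x)$ we have $u\asymp u(x)$, $v\asymp v(x)$, and
$$r|\nabla u|+r^2v^{p_k}\le Cu,\qquad r|\nabla v|+r^2u^{q_k}\le Cv .$$

*Proof.* Rescale so that the ball is $B_8$. Let $a=\inf_{B_2}u$ and $b=\inf_{B_2}v$. Superharmonicity gives $\int_{B_4}u\le Ca$ and $\int_{B_4}v\le Cb$. Comparison with Green potentials in $B_8$ gives $b^{p_k}\le Ca$ and $a^{q_k}\le Cb$. By Lemma 1, $u\le Ca$ and $v\le Cb$ on $B_2$. Interior gradient estimates complete the proof. ∎

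Suppose that $M_k$ is locally bounded on a connected open set $O$. Fix $e\in O$ and numbers $s_k\asymp u_k(e)$, $t_k\asymp v_k(e)$. By Lemma 2, a subsequence of $(u_k/s_k,v_k/t_k)$ converges in $C^2_{\rm loc}(O)$ to a positive pair satisfying
$$-\Delta\hat u=\kappa\hat v^p,\quad-\Delta\hat v=\kappa'\hat u^q,\qquad \kappa=\lim\frac{t_k^{p_k}}{s_k}<\infty,\quad\kappa'=\lim\frac{s_k^{q_k}}{t_k}<\infty .$$
We call this a *normalized limit*. Lemma 2 shows that $s_k\to0$ if and only if $t_k\to0$. In that case $\kappa\kappa'=0$, because $\kappa(\kappa')^p=\lim s_k^{p_kq_k-1}$.

### Pohozaev identities

Put
$$\Theta(f,w)=\nabla f\otimes\nabla w+\nabla w\otimes\nabla f-(\nabla f\cdot\nabla w)I,$$
$$T_k=\Theta(u_k,v_k)+\Big(\frac{v_k^{p_k+1}}{p_k+1}+\frac{u_k^{q_k+1}}{q_k+1}\Big)I .$$
Since $\operatorname{div}\Theta(f,w)=\Delta f\,\nabla w+\Delta w\,\nabla f$, we have $\operatorname{div}T_k=0$ and
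$$\operatorname{div}\Big(T_kx+\tfrac n{q_k+1}u_k\nabla v_k+\big(n-2-\tfrac n{q_k+1}\big)v_k\nabla u_k\Big)=\varepsilon_kv_k^{p_k+1}. \tag{2.3}$$

For a pair $(\hat u,\hat v)$ solving the limit system, let
$$\hat T=\Theta(\hat u,\hat v)+\Big(\frac{\kappa\hat v^{p+1}}{p+1}+\frac{\kappa'\hat u^{q+1}}{q+1}\Big)I.$$
In coordinates centred at a given point, define
$$\mathcal P=\int_{\partial B_r}(\hat Tx+\alpha\hat u\nabla\hat v+\beta\hat v\nabla\hat u)\cdot\nu,\qquad \mathcal F=-\int_{\partial B_r}\hat T\nu .$$
These are fluxes of divergence-free fields, so in a punctured ball they do not depend on $r$. If $(\hat u,\hat v)$ is a normalized limit of solutions defined on the whole ball, then
$$\mathcal F=0,\qquad \mathcal P=\lim_k\frac{\varepsilon_k}{s_kt_k}\int_{B_r}v_k^{p_k+1}\ge0. \tag{2.4}$$

Write $Q_r(f,w)=\int_{\partial B_r}(\Theta(f,w)x+\alpha f\nabla w+\beta w\nabla f)\cdot\nu$. On $\partial B_r$ we have $\Theta(f,K)\nu=K'(r)\nabla f$. Hence
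$$\int_{\partial B_r}\Theta(f,K)\nu=-\overline{\nabla f}(r),\qquad Q_r(f,K)=-\alpha\Big(\overline f(r)+\frac{r\overline f{}'(r)}{n-2}\Big). \tag{2.5}$$

We say that $(\hat u,\hat v)$ has a *pole* at $0$ if $\kappa'=0$ and, near $0$,
$$\hat v=aK+h,\qquad-\Delta\hat u=\sigma:=\kappa\hat v^p+b\delta_0 .$$
Here $a>0$ and $h$ is harmonic. We require $\kappa>0=b$ in Case I, and $b>0=\kappa$ in Case II. Put $g=\hat u-\kappa a^p\Psi$ in Case I and $g=\hat u-bK$ in Case II.

**Lemma 3.** At a pole, $g$ is continuous, and
$$\mathcal P=-\alpha a\,g(0)-\beta b\,h(0),\qquad \mathcal F=a\lim_{r\to0}\overline{\nabla g}(r)+b\nabla h(0).$$
Moreover $\overline{\nabla g}(r)=\overline{\nabla\hat u}(r)=\nabla\big(\hat u-K*(\sigma1_{B_r})\big)(0)$.

*Proof.* In Case II, $g$ is harmonic. In Case I, $|\Delta g|\le CK^{p-1}$ and $(n-2)(p-1)<2$. In both cases $g$ is continuous and $r\overline g{}'(r)\to0$.

Since $h$ is harmonic, the divergence theorem gives
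$$\int_{\partial B_r}\Theta(\hat u,h)\nu=-\int_{B_r}\nabla h\,d\sigma,\qquad Q_r(\hat u,h)=-\int_{B_r}(\beta h+x\cdot\nabla h)\,d\sigma .$$
As $r\to0$ these tend to $-b\nabla h(0)$ and $-\beta bh(0)$. Together with (2.5), this proves the formulas in Case II.

In Case I there are further terms. By (2.5) and the formula for $\Psi$,
$$Q_r(\Psi,K)=-\frac{r^2K(r)^p}{(n-2)(p+1)}=-\frac r{p+1}\int_{\partial B_r}K^{p+1}.$$
So the divergent terms in $\mathcal P$ cancel. Up to constant factors, the remaining errors in $\mathcal P$ and $\mathcal F$ are
$$r\int_{\partial B_r}\big(\hat v^{p+1}-(aK)^{p+1}\big)\quad\text{and}\quad\int_{\partial B_r}\big(\hat v^{p+1}-(aK+h(0))^{p+1}\big)\nu .$$
Both are $O(r^{n-(n-2)p})$ and tend to zero.

For the last assertion, $\hat u-g$ is radial. The mean of $\nabla K(\cdot-y)$ over $\partial B_r$ vanishes when $|y|<r$. Finally, $\hat u-K*(\sigma1_{B_r})$ is harmonic in $B_r$, so its gradient has the mean value property. ∎

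## 3. Interior analysis

Fix an admissible sequence. Choose $\eta>0$ so small that every function within $\eta$ of $U$ in $C^2(\overline B_1)$ is at least $U/2$ and has at most one critical point in $\overline B_1$.

A *peak* is a critical point $x$ of $u_k$ with the following properties, where $\mu=u_k(x)^{-1/\alpha_k}$ is called its *scale*:

- $B_{2\mu}(x)\subset\Omega$;
- the rescaling by $\mu$ at $x$ is within $\eta$ of $(U,V)$ in $C^2(\overline B_1)$.

This notion is invariant under rescaling. No other peak lies in $\overline{B_\mu(x)}$, so the set $S_k$ of peaks is finite. We have as yet no uniform bound on its size.

**Lemma 4.** $M_k(x)\operatorname{dist}(x,S_k\cup\partial\Omega)\le C$ in $\Omega$.

*Proof.* We use the doubling argument, as in [PQS]. Let $y_k$ maximize the left side, and suppose that the maximum tends to infinity. Then $M_k\le2M_k(y_k)$ on the ball about $y_k$ of radius $\frac12\operatorname{dist}(y_k,S_k\cup\partial\Omega)$.

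Rescale by $1/M_k(y_k)$ at $y_k$. The limit is a nontrivial nonnegative entire solution. It is positive by the maximum principle, so it is a bubble by (Q1), and the convergence is in $C^2_{\rm loc}$. The nondegenerate critical point of the bubble persists. It gives a peak within $O(1/M_k(y_k))$ of $y_k$, a contradiction. ∎

Put $\ell_k(t)=1+\int_1^ts^{n-1-(n-2)p_k}ds$. For fixed $r\in(0,1]$ and any $R_k\to\infty$,
$$\frac{\ell_k(rR_k)}{\ell_k(R_k)}\to r^{\,n-2-\gamma_0}. \tag{3.1}$$
This is immediate in Case I. In Case II, one minus the ratio is at most
$$\int_r^1s^{n-1-(n-2)p_k}ds\Big/\int_\rho^1s^{n-1-(n-2)p_k}ds$$
for any fixed $\rho\in(0,r)$. Let $k\to\infty$ and then $\rho\to0$.

**Proposition 5.** Let $(u_k,v_k)$ be positive solutions of the system in $B_2$, with $(p_k,q_k)\to(p,q)$ and $\varepsilon_k\ge0$. Suppose that $0$ is a peak of scale $\mu_k\to0$ and that $M_k\le L/|x|$. Put $R=1/\mu_k$, and let $(\tilde u,\tilde v)$ be the rescaling by $\mu_k$. Then $(\tilde u,\tilde v)\to(U,V)$ in $C^2_{\rm loc}$, and
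$$\tilde v(y)\asymp|y|^{2-n},\qquad\tilde u(y)\asymp|y|^{2-n}\ell_k(|y|)\qquad(1\le|y|\le R). \tag{3.2}$$
For fixed $r\in(0,1]$,
$$\int_{B_r}v_k^{p_k+1}\to E,\qquad\int_{B_r}u_k^{q_k}\sim A\mu_k^{\alpha_k},\qquad\text{and in Case II}\quad\int_{B_r}v_k^{p_k}\sim\mu_k^{\beta_k}\int_{B_R}V^{p_k}. \tag{3.3}$$

*Proof.* The rescaled solutions are locally bounded, with $\tilde u(0)=1$ and $\nabla\tilde u(0)=0$. So (Q1) gives the convergence.

Let $\bar u,\bar v$ be the spherical means of $\tilde u,\tilde v$. They are decreasing. By Lemma 2 they are comparable to $\tilde u,\tilde v$ on each sphere of radius $r\in[1,R]$. By (2.2) we can fix $\gamma\in(n/q,\gamma_0)$, and then $\theta\in(\beta,n-2)$ with $\theta p-2>\gamma$. By (Q2) we can fix $R_0\ge1$ such that $-rV'/V>\theta$ for $r\ge R_0$.

*Step 1: there is $c_0>0$ such that $-r\bar v'>\theta\bar v$ on $[R_0,c_0R]$.*

Suppose not, and let $r_k\ge R_0$ be the first radius at which equality holds. Along a subsequence $r_k\to\infty$ and $r_k/R\to0$. Since $r^\theta\bar v$ decreases on $[R_0,r_k]$, we have $r_k^{\beta_k}\bar v(r_k)\to0$. Rescale by $r_k$ and take a normalized limit on $\mathbb R^n\setminus\{0\}$. It has $\kappa\kappa'=0$.

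If $\kappa'>0$, then $\kappa=0$ and $\hat u=bK+c'$. Local integrability of $\hat u^q$ forces $b=0$. Then $-\Delta\hat v$ is at least a positive constant, contrary to (Q4).

Hence $\kappa'=0$ and $\hat v=aK+c$. The equality at $r_k$ and $0<\theta<n-2$ imply $a,c>0$. By (Q4), $\kappa=0$. So $\hat u=bK+c'$ with $b,c'\ge0$ not both zero. The Case II computation in Lemma 3 gives $\mathcal P=-\alpha ac'-\beta bc<0$. This contradicts (2.4).

*Step 2: the estimate for $\tilde v$.*

Step 1 and monotonicity give $\tilde v\le C(1+|y|)^{-\theta}$ on $B_R$. Thus $\int_{B_s}\tilde v^{p_k}\le Cs^{n-2-\gamma}$ for $1\le s\le R$. Integrating the equation for $\bar u$ gives $\bar u(r)\le\bar u(R)+Cr^{-\gamma}$.

By Lemma 2, $\bar u(R)^{q_k}\le CR^{-2}\bar v(R)\le CR^{-2}\bar v(r)$. Since $\gamma q>n$, for $R_0\le r\le c_0R$ we obtain
$$\theta\omega r^{n-2}\bar v(r)\le-\omega r^{n-1}\bar v'(r)=\int_{B_r}\tilde u^{q_k}\le C+C(r/R)^2\,r^{n-2}\bar v(r).$$
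The last term can be absorbed when $r/R$ is below a fixed small constant. So $\bar v\le Cr^{2-n}$ there, and by monotonicity on all of $[1,R]$. The lower bound follows by integrating $-\omega s^{n-1}\bar v'(s)\ge\int_{B_1}\tilde u^{q_k}\ge c$ over $[r,3r/2]$.

*Step 3: the estimate for $\tilde u$.*

Now $\int_{B_s}\tilde v^{p_k}\asymp\ell_k(s)$ for $1\le s\le R$. Integration by parts and $(n-2)p>2$ give $\int_r^\infty s^{1-n}\ell_k(s)\,ds\le Cr^{2-n}\ell_k(r)$. Hence
$$c\,r^{2-n}\ell_k(r)\le\bar u(r)\le\bar u(R)+Cr^{2-n}\ell_k(r).$$

It remains to show that $\bar u(R)\le CR^{2-n}\ell_k(R)$. Suppose instead that the ratio tends to infinity. In the original variables, take a normalized limit on $B_2\setminus\{0\}$, with $s_k$ the mean of $u_k$ over $\partial B_1$. Then $s_k^{-1}\int_{B_1}v_k^{p_k}\to0$. So $\kappa=0$, and $\hat u$ is harmonic across $0$ with $\hat u(0)=1$.

It follows that $\hat v=aK+h$ with $h\in C^1$, and $a>0$ by Step 2. Letting $r\to0$ and using (2.5), we get $\mathcal P=-\alpha a<0$. This contradicts (2.4) and proves (3.2).

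*Step 4: the integrals.*

By (2.1), $\int_{B_1}v_k^{p_k+1}\ge c$. Integrate (2.3) over $B_1$ and use Lemma 2 and (3.2). This gives
$$\varepsilon_k\le C\sup_{\partial B_1}u_kv_k\le C\mu_k^{n-2-\beta_k}.$$
Hence $\mu_k^{\varepsilon_k}\to1$. By (3.2), $\tilde u\le C(1+|y|)^{-\gamma}$ on $B_R$. The first two assertions of (3.3) now follow from (2.1) and dominated convergence.

For some $\rho>0$ we also have $|\tilde u^{q_k}1_{B_R}-U^q|\le o(1)(1+|y|)^{-n-\rho}$. The function $\tilde v-K*(\tilde u^{q_k}1_{B_R})$ is harmonic in $B_R$ and is $O(R^{2-n})$ on $\partial B_R$. Therefore
$$\tilde v/V=1+o(1)+O(r^{n-2})\quad\text{on }B_{rR}.$$
In Case II, (3.1) shows that for each fixed $r$ the annulus $B_R\setminus B_{rR}$ carries a vanishing fraction of both $\int_{B_R}\tilde v^{p_k}$ and $\int_{B_R}V^{p_k}$. Letting $r\to0$ proves the last assertion. ∎

**Lemma 6.** Suppose that, after rescaling, the solutions are eventually defined on each compact subset of a domain $D$. Suppose that on compact subsets of $D$:

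- the peaks are uniformly separated, have bounded scales, and converge to a nonempty discrete set $Z\subset D$;
- $M_k\le C/\operatorname{dist}(\cdot,S_k)$.

Assume that one of these scales tends to $0$, or that $u_k\to0$ at some point of $D\setminus Z$. Then all these scales tend to $0$, and $u_k,v_k\to0$ locally uniformly on $D\setminus Z$. Every normalized limit on $D\setminus Z$ has a pole at each point of $Z$.

*Proof.* If a scale tends to $0$, then (3.2) gives $v_k\to0$ at nearby points. So under either assumption, Lemma 2 gives $u_k,v_k\to0$ locally uniformly on the connected set $D\setminus Z$. A peak with scale bounded above and below would force $u_k\ge c$ on a fixed ball. Hence all scales tend to $0$.

By (3.1) and (3.2), near $z\in Z$ we have $\hat v\asymp|x-z|^{2-n}$ and $\hat u\asymp|x-z|^{-\gamma_0}$. By (2.2), $\hat u^q$ is not integrable at $z$. So $\kappa'=0$ and $a>0$.

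In Case II, $\hat v^p$ is not integrable at $z$, so $\kappa=0$. Then $b>0$ because $\hat u\asymp K(\cdot-z)$. In Case I, $\hat u=o(K(\cdot-z))$ gives $b=0$. Then $\kappa>0$ because $\hat u$ is unbounded. ∎

**Proposition 7.** Distinct peaks $x,y\in S_k$ satisfy $|x-y|\ge c\,d(x)$.

*Proof.* Let $\rho(x)=\operatorname{dist}(x,S_k\setminus\{x\})$. Choose $x_k\in S_k$ minimizing $\rho/d$, and suppose that the minimum tends to $0$. Rescale by $\rho(x_k)$ at $x_k$. The domains exhaust $\mathbb R^n$.

By minimality, the peaks in any fixed ball are eventually $\frac12$-separated. They converge to a discrete set $Z$ containing $0$ and a unit vector. Their scales are bounded, because a scale is at most the distance to any other peak. Lemma 4 gives the bound on $M_k$ required in Lemma 6.

If no scale tends to $0$, the solutions are locally bounded. They converge to a positive entire solution whose first component has two critical points. This contradicts (Q1).

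Otherwise Lemma 6 gives a normalized limit with a pole at each point of $Z$. Consider the pole at $0$. By (Q4) and the presence of a second pole, $h=\hat v-aK>0$ on $\mathbb R^n$. In Case II, (Q4) also gives $g\ge0$. In Case I it gives
$$g\ge\kappa K*\big(\hat v^p-(aK)^p\big),$$
so $g(0)>0$. In both cases Lemma 3 yields $\mathcal P<0$, contrary to (2.4). ∎

## 4. Exclusion of boundary blow-up

By Proposition 7 we can fix $c_1\in(0,\frac14)$ such that, with $r_x=c_1d(x)$, the balls $B_{2r_x}(x)$, $x\in S_k$, are disjoint. Let
$$\Omega_k^*=\Omega\setminus\bigcup_{x\in S_k}B_{r_x}(x).$$
On $\Omega_k^*$ we have $\operatorname{dist}(\cdot,S_k)\ge c\,d$. By Lemma 4, Lemma 2 applies at each point of $\Omega_k^*$ with radius comparable to $d$. Therefore
$$M_k\le\frac Cd,\qquad|T_k|+u_k^{q_k+1}+v_k^{p_k+1}\le C\,\frac{u_kv_k}{d^2}\qquad\text{on }\Omega_k^*. \tag{4.1}$$

**Proposition 8.** Let $\psi_k=\partial_\nu u_k\,\partial_\nu v_k>0$ on $\partial\Omega$. Then $\int_{\partial\Omega}\psi_k\le C$, and
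$$d\,M_k\le C\,d^{1/(n+1)}\quad\text{on }\Omega_k^*. \tag{4.2}$$

*Proof.* Let $y\in\Omega_k^*$. By Lemma 2, $u_k\ge cu_k(y)$ on a ball of radius $c\,d(y)$ about $y$. By the maximum principle, $u_k\ge cu_k(y)d(y)^{n-2}G(\cdot,y)$ outside that ball. The same holds for $v_k$. So (Q3) gives
$$\frac{u_k(y)v_k(y)}{d(y)^2}\le C\psi_k(\zeta)\qquad\text{for }\zeta\in\partial\Omega,\ |\zeta-y|\le2d(y). \tag{4.3}$$

Fix a smooth vector field $X$ with $X\cdot\nu\ge1$ on $\partial\Omega$. Fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. Set
$$X_k(y)=X(y)+\sum_{x\in S_k}\chi\Big(\frac{y-x}{r_x}\Big)\big(X(x)-X(y)\big).$$
The summands have disjoint supports, so $|DX_k|\le C$. Also $DX_k=0$ on $\Omega\setminus\Omega_k^*$, and $X_k=X$ on $\partial\Omega$.

On $\partial\Omega$ we have $T_k\nu=\psi_k\nu$. Since $\operatorname{div}T_k=0$,
$$\int_{\partial\Omega}\psi_k\le\int_\Omega T_k:DX_k\le C\int_{\Omega_k^*}\frac{u_kv_k}{d^2}\le C\delta\int_{\partial\Omega}\psi_k+C_\delta$$
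for every small $\delta>0$. In the last step we used (4.3) on $\{d<\delta\}$, with $\zeta$ the nearest boundary point, and $M_k\le C/d$ on $\{d\ge\delta\}$. Choosing $C\delta\le\frac12$ proves the first claim.

Now integrate (4.3) over $\partial\Omega\cap B_{2d(y)}(y)$, which has measure at least $c\,d(y)^{n-1}$. With (4.1) this gives $M_k^{\alpha_k+\beta_k+2}\le Cd^{1-n}$ on $\Omega_k^*$. Since $n\le\alpha_k+\beta_k+2\le n+1$, (4.2) follows. ∎

**Lemma 9.** Let $\rho_k=\min\{1,\operatorname{dist}(\cdot,S_k)\}$, with $\rho_k=1$ if $S_k$ is empty. Then $M_k\rho_k\le C$ in $\Omega$.

*Proof.* Let $y_k$ maximize $M_k\rho_k$, and suppose that the maximum tends to infinity. By Lemma 4, $M_k(y_k)d(y_k)\le C$. Hence $d(y_k)/\rho_k(y_k)\to0$. This implies $y_k\in\Omega_k^*$ and $d(y_k)\to0$. By (4.2), $M_k(y_k)d(y_k)\to0$.

Rescale by $1/M_k(y_k)$ at $y_k$. The rescaled solutions have $M\le2$ on the part of the domain in $B_2$, and $M(0)=1$. They vanish on the boundary, whose distance from $0$ tends to zero. This contradicts the boundary gradient estimate. ∎

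**Lemma 10.** In Lemma 6, suppose that either $D=\Omega$ with no rescaling, or $D=\mathbb R^n_+$ is the limit of dilations of $\Omega$ about boundary points. Suppose that the rescaled peaks stay at distance at least $c>0$ from the boundary. Then every normalized limit vanishes continuously on $\partial D$. If $D=\Omega$, the convergence holds in $C^1_{\rm loc}(\overline\Omega\setminus Z)$.

*Proof.* Let $\Omega_k$ be the rescaled domain, $G_k$ its Green function, and $d$ the distance to $\partial\Omega_k$. Fix $e\in D\setminus Z$ and $L>|e|$. We claim that
$$\int_{\Omega_k\cap B_L}G_k(x,y)\,dx\le C_LG_k(e,y)\qquad(y\in\Omega_k).$$
If $|y|\ge2L$, then (Q3) gives $G_k(x,y)\le C_LG_k(e,y)$ for $x\in B_L$. If $|y|<2L$, then (Q3) shows that the left side is at most $C_Ld(y)$ and that $G_k(e,y)\ge c_Ld(y)$. This proves the claim.

By Green's representation, $\int_{\Omega_k\cap B_L}u_k\le C_Ls_k$ and $\int_{\Omega_k\cap B_L}v_k\le C_Lt_k$. By Lemma 2, $t_k^{p_k}\le Cs_k$ and $s_k^{q_k}\le Ct_k$.

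Extend $u_k,v_k$ by zero. The extensions satisfy the differential inequalities of Lemma 1. By Lemma 9 they are bounded on balls of a fixed small radius about points of $\partial D$. So Lemma 1 shows that $u_k/s_k$ and $v_k/t_k$ are locally bounded near $\partial D$. Their Laplacians in $\Omega_k$ are then locally bounded too. Boundary $W^{2,s}$ estimates with $s>n$ finish the proof. ∎

**Proposition 11.** There is $c>0$ such that $d(x)\ge c$ for all $x\in S_k$.

*Proof.* Let $x_k$ be a peak nearest to $\partial\Omega$, and suppose that $d(x_k)\to0$. Rescale by $d(x_k)$ at the nearest boundary point, and rotate so that $x_k$ becomes $e_n$. The domains converge to $\mathbb R^n_+$.

By Proposition 7 the rescaled peaks are uniformly separated. They converge to a discrete, possibly infinite, set
$$Z\subset\{y_n\ge1\},\qquad e_n\in Z.$$
Each scale is at most half the distance of its peak to the boundary, so the scales are locally bounded. By (4.2), the rescaled $u_k$ tends to $0$ on $\partial B_{c_1}(e_n)$. Thus Lemmas 6 and 10 apply.

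Let $G_+$ be the Green function of $\mathbb R^n_+$. By (Q4), a normalized limit has the form
$$\hat v=\sum_{z\in Z}a_zG_+(\cdot,z)+cy_n,\qquad \hat u=\sum_{z\in Z}b_zG_+(\cdot,z)+\kappa\int G_+(\cdot,y)\hat v(y)^p\,dy+c'y_n,$$
with $c,c'\ge0$. We show that $\mathcal F\cdot e_n>0$ at the pole $e_n$, which contradicts (2.4).

The explicit formula for $G_+$ gives
$$\omega\,\partial_{x_n}G_+(e_n,y)=\frac{y_n-1}{|y-e_n|^n}+\frac{y_n+1}{|y+e_n|^n}. \tag{4.4}$$
The first term comes from $K$ and the second from the image charge.

*Case II.* By (4.4), each pole $z\ne e_n$ contributes positively to $\partial_ng(e_n)$ and $\partial_nh(e_n)$, because $z_n\ge1$. The image of $e_n$ also contributes positively. The linear terms contribute nonnegatively. Lemma 3 gives $\mathcal F\cdot e_n>0$.

*Case I.* For $0<y_n<1$ let $y^\sharp=(y_1,\dots,y_{n-1},2-y_n)$. If $z_n\ge1$, then $y^\sharp$ is no farther from $z$ than $y$ is. It is also farther than $y$ from the mirror image of $z$ in $\{y_n=0\}$. Hence $G_+(y^\sharp,z)\ge G_+(y,z)$, and therefore
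$$\hat v(y^\sharp)\ge\hat v(y)\qquad(0<y_n<1). \tag{4.5}$$

Finiteness of the Green potential gives $\int y_n(1+|y|)^{-n}\hat v^p<\infty$. By (4.5), the same holds with $y_n$ replaced by $1+y_n$. So both integrals below converge absolutely. By Lemma 3 and (4.4), for small $r$,
$$\overline{\partial_ng}(r)=c'+\frac\kappa\omega\int_{\mathbb R^n_+\setminus B_r(e_n)}\frac{y_n-1}{|y-e_n|^n}\,\hat v^p+\frac\kappa\omega\int_{\mathbb R^n_+}\frac{y_n+1}{|y+e_n|^n}\,\hat v^p .$$

In the first integral the kernel is odd under $y\mapsto y^\sharp$ and positive for $y_n>1$. By (4.5) this integral is nonnegative. The second integral is positive and independent of $r$. Hence $\mathcal F\cdot e_n>0$. ∎

## 5. Proofs of Theorems 1 and 2

By Propositions 7 and 11, the peaks are uniformly separated from each other and from $\partial\Omega$. So their number is bounded. By Lemma 9 the solutions are uniformly bounded in a fixed neighbourhood of $\partial\Omega$. The boundary gradient estimate then gives
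$$u_k+v_k\le Cd\quad\text{in a fixed neighbourhood of }\partial\Omega. \tag{5.1}$$

**Proof of Theorem 2.** Pass to a subsequence along which the number $m$ of peaks is constant, and the peaks $x_{i,k}$ and their scales $\mu_{i,k}$ converge.

Suppose that $m=0$, or that no scale tends to $0$. By Lemma 9 and the definition of a peak, the solutions are uniformly bounded. So a subsequence converges in $C^1(\overline\Omega)$. The limit is nontrivial, since
$$\|u_k\|_\infty\le C\|v_k\|_\infty^{p_k}\le C\|u_k\|_\infty^{p_kq_k}.$$
It is positive by the maximum principle. This is the first alternative.

Otherwise Lemmas 6 and 10 apply with $D=\Omega$. All scales tend to $0$. A normalized limit vanishes on $\partial\Omega$ and has poles at the distinct interior points $\xi_i=\lim x_{i,k}$. Proposition 5, applied after a fixed dilation at each peak, gives the bubble profiles and the energy limit $mE$.

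Convergence of the flux through a small sphere, together with (3.3), gives
$$a_i=\lim t_k^{-1}\int_{B_r(x_{i,k})}u_k^{q_k}=A\lim\frac{\mu_{i,k}^{\alpha_k}}{t_k}.$$
Since $0<a_i<\infty$ for each $i$, the ratios $\mu_{i,k}/\mu_k$ have limits $\lambda_i\in(0,\infty)$. This proves (a). We may take $t_k=\mu_k^{\alpha_k}$, and then $a_i=A\lambda_i^\alpha$.

In Case I we have $0<\kappa<\infty$. So we may take $s_k=t_k^{p_k}$, which makes $\kappa=1$. In Case II we have $b_i=\lim s_k^{-1}\int_{B_r(x_{i,k})}v_k^{p_k}\in(0,\infty)$. By (3.1) and (3.3) we may take $s_k$ as in (b), and then $b_i=\lambda_i^\beta$.

Green's representation of $\hat u$ and $\hat v$ now proves (b). Part (c) follows from (2.4), (3.3) and Lemma 3. ∎

**Proof of Theorem 1.** Both integrals equal $\int_\Omega\nabla u\cdot\nabla v$. If the theorem failed with $\delta=1/k$ and $C=k$ for every $k$, the counterexamples would form an admissible sequence. By (5.1) and Theorem 2, a subsequence would satisfy both bounds with fixed constants. This is a contradiction. ∎

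## 6. Convex domains

**Lemma 12.** If $\Omega$ is convex, then $\tau$ is convex and $\tau\to\infty$ at $\partial\Omega$.

*Proof.* We use the Borell–Brascamp–Lieb theorem [BL] in the following form. If $\phi>0$ is convex on a convex subset of $\mathbb R^l\times\mathbb R^j$ and $N>l$, then
$$\xi\mapsto\Big(\int\phi(z,\xi)^{-N}dz\Big)^{-1/(N-l)}$$
is convex.

We also use Borell's theorem that $G^{-1/(n-2)}$ is convex on $\Omega\times\Omega$. It can be derived from the main result of [B], which states that
$$\Phi(s,x,y)=-s\log\big(s^np_\Omega(s^2,x,y)\big)$$
is convex, where $p_\Omega$ is the Dirichlet heat kernel. Indeed, $G=c\int_0^\infty\phi^{-(n-1)}ds$ with $\phi=s\exp\frac{\Phi}{(n-1)s}$. This $\phi$ is convex, so the preceding theorem applies with $l=1$.

Next, suppose that $J_t^{-1/N}$ is convex for a fixed $N>0$, that the constants $C_t$ tend to infinity, and that $C_t-J_t\to\tau$ pointwise. Then
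$$\tau=\lim NC_t\big((J_t/C_t)^{-1/N}-1\big)$$
is convex.

In Case II take $J_t(\xi)=G(\xi,\xi+e_1/t)$ and $C_t=K(e_1/t)$, with $N=n-2$.

In Case I take
$$J_t(\xi)=\int_\Omega\min\{G(\xi,y),t\}^{p+1}dy,\qquad C_t=\int_{\mathbb R^n}\min\{K,t\}^{p+1}.$$
The function $\min\{G,t\}^{-1/(n-2)}$ is convex. So $J_t^{-1/N}$ is convex with $N=(n-2)(p+1)-n>0$. Also $C_t\to\infty$, and $C_t-J_t\to\tau$ by monotone convergence. The limit is finite, because the integrand defining $\tau$ is $O(K^p)$ near $\xi$.

The Robin function is well known to tend to infinity at the boundary. In Case I,
$$\tau(\xi)\ge\int_{\mathbb R^n\setminus\Omega}K(y-\xi)^{p+1}dy\ge c\,d(\xi)^{-N}. \qquad∎$$

**Lemma 13.** Let $\hat v=aG(\cdot,\xi)$ with $a>0$. Let $\hat u=\int G(\cdot,y)\hat v^p\,dy$ in Case I, and $\hat u=bG(\cdot,\xi)$ with $b>0$ in Case II. Then $\tau\in C^1(\Omega)$, and at the pole $\xi$,
$$(\mathcal P,\mathcal F)=\Big(\alpha a^{p+1}\tau,\ -\tfrac{a^{p+1}}{p+1}\nabla\tau\Big)\ \text{ in Case I},\qquad(\mathcal P,\mathcal F)=\big((n-2)ab\,\tau,\ -ab\nabla\tau\big)\ \text{ in Case II}.$$

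*Proof.* Case II follows from Lemma 3 and the symmetry of $H$.

In Case I we have $g(\xi)=-a^p\tau(\xi)$, which gives $\mathcal P$. Lemma 3 also gives
$$\mathcal F=a^{p+1}\lim_{r\to0}\int_{\Omega\setminus B_r(\xi)}G^p\,\nabla_\xi G(\xi,y)\,dy.$$
Let $\tau_r$ be the integral defining $\tau$, restricted to $|y-\xi|>r$. Then $\tau_r\to\tau$, and
$$\nabla\tau_r=-(p+1)\int_{\Omega\setminus B_r(\xi)}G^p\nabla_\xi G+\int_{\partial B_r(\xi)}G^{p+1}\nu .$$

On $\partial B_r(\xi)$ we have $G=K(r)-H(\xi,\xi)+O(r)$. There $\nabla_\xi G$ is an odd function of $y-\xi$ of size $O(r^{1-n})$, plus $O(1)$. Hence, locally uniformly in $\xi$,
$$\int_{\partial B_r(\xi)}G^{p+1}\nu=O(r^{n-(n-2)p}),\qquad\int_{\partial B_r(\xi)}G^p\nabla_\xi G=O(r^{n-1-(n-2)p}).$$
Since $(n-2)p<n$, the gradients $\nabla\tau_r$ converge locally uniformly to $-(p+1)a^{-p-1}\mathcal F$. ∎

**Proof of Theorem 3.** By Lemma 12 we may place the origin at a minimum point of $\tau$. Then $x\cdot\nu>0$ on $\partial\Omega$, and $\xi\cdot\nabla\tau(\xi)\ge0$ in $\Omega$.

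By (2.3), a solution of the critical problem would satisfy $\int_{\partial\Omega}(x\cdot\nu)\,\partial_\nu u\,\partial_\nu v=0$. This contradicts Hopf's lemma. So the blow-up alternative of Theorem 2 holds.

Let $(\hat u,\hat v)$ be the limit in Theorem 2(b), with fluxes $\mathcal P_i,\mathcal F_i$ at $\xi_i$. Integrate the divergence-free field $\hat Tx+\alpha\hat u\nabla\hat v+\beta\hat v\nabla\hat u$ over $\Omega$ with small balls about the poles removed. This gives
$$\int_{\partial\Omega}(x\cdot\nu)\,\partial_\nu\hat u\,\partial_\nu\hat v=\sum_i(\mathcal P_i-\xi_i\cdot\mathcal F_i). \tag{6.1}$$

Let $(\hat u_i,\hat v_i)$ be the one-pole pair of Lemma 13 with data $a_i,b_i,\xi_i$, and let $\mathcal P_i^0,\mathcal F_i^0$ be its fluxes. Identity (6.1) holds for this pair too. Since $\hat v=\sum_i\hat v_i$ and $\hat u\ge\hat u_i$ for each $i$,
$$\partial_\nu\hat u\,\partial_\nu\hat v\ge\sum_i\partial_\nu\hat u_i\,\partial_\nu\hat v_i\quad\text{on }\partial\Omega.$$
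We have $\mathcal F_i=0$ by (2.4), and $\xi_i\cdot\mathcal F_i^0\le0$ by Lemma 13. Therefore
$$\sum_i\mathcal P_i\ge\sum_i(\mathcal P_i^0-\xi_i\cdot\mathcal F_i^0)\ge\sum_i\mathcal P_i^0 .$$

If $m\ge2$, then $\hat u-\hat u_i$ and $\hat v-\hat v_i$ are strictly positive at $\xi_i$. Lemma 3 then gives $\mathcal P_i<\mathcal P_i^0$ for every $i$, a contradiction. Hence $m=1$.

By Lemma 13, $\nabla\tau(\xi_1)=0$, so $\xi_1$ minimizes the convex function $\tau$. The value of the limit in (c) follows from Lemma 13 with $a=A$, and with $b=1$ in Case II. ∎
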